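# A direct approach to the zeros of the stochastic wave equation with symmetric Lévy noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Khoshnevisan and Nualart found an integral test for the existence of zeros of a system of linear stochastic wave equations with symmetric Lévy noise, together with a formula for the Hausdorff dimension of the zero set. We give a short proof of their theorem. Both assertions are derived from one second-moment estimate for occupation measures, without potential theory. The proof also shows that one of the three original hypotheses can be dropped.

*Keywords:* Hausdorff dimension; level sets; Lévy noise; occupation measure; stochastic wave equation

## 1. Introduction and main results

We study the $\mathbf R^d$-valued random field $u$ that solves

$$\frac{\partial^2u}{\partial t^2}(t,x)=\frac{\partial^2u}{\partial x^2}(t,x)+\dot L(t,x),\qquad t\ge0,\ x\in\mathbf R,\tag{1.1}$$

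with $u(0,\cdot)=\partial_tu(0,\cdot)=0$. Here $\dot L$ is a Lévy noise with exponent $\Psi$. That is, $\dot L$ is a random measure on the plane whose values on disjoint sets are independent, and

$$\mathrm E\,\mathrm e^{\mathrm i\xi\cdot\dot L(A)}=\mathrm e^{-\lambda_2(A)\Psi(\xi)}\qquad\text{for all }\xi\in\mathbf R^d\text{ and bounded Borel }A,$$

where $\lambda_k$ is Lebesgue measure on $\mathbf R^k$.

For Gaussian noise, hitting problems for equations of this type were solved by Dalang and Nualart [5]. The case of symmetric Lévy noise is due to Khoshnevisan and Nualart [10]. An integral test of the same form as theirs is studied for Gaussian fields with stationary increments by Hakiki, Lee and Xiao [9].

The mild solution of (1.1), in the sense of Walsh [15], is

$$u(t,x)=\tfrac12\dot L(\mathscr C(t,x)),\qquad \mathscr C(t,x):=\{(s,y):0<s\le t,\ |y-x|\le t-s\}.\tag{1.2}$$

As in [10], we take the version that is right-continuous in the characteristic coordinates; see Section 2.1. Our subject is the set

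$$Z:=\{(t,x)\in(0,\infty)\times\mathbf R:\ u(t,x)=0\}.$$

The line $t=0$ is left out, since $u$ vanishes there by definition; the dimension formula of [10] has to be read with the same convention. Three hypotheses appear in [10].

**A1.** $\Psi$ is real, and hence even and non-negative.

**A2.** The gauge function $\Phi(\lambda):=(2\pi)^{-d}\int_{\mathbf R^d}\mathrm e^{-\lambda\Psi(\xi)}\,\mathrm d\xi$ is finite for every $\lambda>0$.

**A3.** For each $a>0$ there is $A_a>0$ with $\Psi(a\xi)\ge A_a\Psi(\xi)$ for every $\xi$.

***Remark 1.1.*** We will not need A3, which is a genuine restriction. Take $d=1$, $n_k:=2^{2^k}$ and

$$\Psi(\xi):=|\xi|+\sum_{k\ge1}n_k^{3/2}\bigl(1-\cos(\xi/n_k)\bigr).$$

This is a symmetric Lévy exponent with $\Phi(\lambda)\le1/(\pi\lambda)$. But $\Psi(\pi n_k)\ge2n_k^{3/2}$ and $\Psi(2\pi n_k)=O(n_k)$, so A3 fails for $a=2$.

The following is Theorem 1.2 of [10], with A3 removed.

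**Theorem 1.2.** *Assume* A1 *and* A2. *Then these three statements are equivalent:*

(1) $Z\neq\varnothing$ *almost surely;*

(2) $Z\neq\varnothing$ *with positive probability;*

(3) $\int_0^1\lambda\Phi(\lambda)\,\mathrm d\lambda<\infty$.

*When they hold,*

$$\dim_{\mathrm H}Z=2-\beta\quad\text{a.s.,}\qquad\text{where }\beta:=\limsup_{\lambda\downarrow0}\frac{\log\Phi(\lambda)}{\log(1/\lambda)}.\tag{1.3}$$

For instance, isotropic $\alpha$-stable noise has $\Phi(\lambda)=\mathrm{const}\cdot\lambda^{-d/\alpha}$. In that case zeros exist exactly when $d<2\alpha$, and then $\dim_{\mathrm H}Z=2-d/\alpha$.

The proof in [10] is the only earlier one that we know. It establishes capacity estimates for Lévy sheets over arbitrary compact sets and extends them to perturbed sheets. It then transfers to $u$ the theorems of Khoshnevisan and Xiao [13] and of Khoshnevisan, Shieh and Xiao [12] on additive Lévy processes. The dimension is obtained by intersecting the zero set with the range of an auxiliary stable field. Yang [16] treats additive Lévy processes by subordination, again on the basis of potential theory.

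We work with $u$ itself, and three observations make this short.

- It is enough to estimate the probability of a zero in a square, and on a square Lebesgue measure can serve as the test measure. No capacities are needed.
- The estimates involve only $\int_0^r\lambda\Phi(\lambda)\,\mathrm d\lambda$, and this function is always doubling. This is why A3 disappears.
- On a square, $Z$ is a level set of the increment field of $u$, taken at an independent level that has a density. It is therefore enough to understand *almost every* level set, and a disintegration of Lebesgue measure does that. No weak limits of random measures are taken, and the discontinuities of $u$ need not be examined.

The individual techniques are not new. The use of Cairoli's inequality [3] to bound hitting probabilities follows Khoshnevisan and Shi [11], as do [10, 13]. The Fourier approach to occupation densities is Berman's [2]. Their disintegration over level sets is described by Geman and Horowitz [8], and Lemma 4.4 is a dyadic form of the slicing argument of Marstrand and Mattila [14, Chapter 10]. From [10] we borrow two devices: splitting off the value of the field at a corner, and using independent translates to pass from positive probability to probability one. Apart from the existence of the right-continuous version, the proof relies only on textbook results: Plancherel's theorem, Doob's inequality, regular conditional distributions and, for one point of measurability, the projection theorem.

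Section 2 contains the second-moment estimate. Section 3 uses it to bound the probability of a zero, and Section 4 uses it to produce zeros. Theorem 1.2 is deduced in Section 5.

Throughout, A1 and A2 are in force and the probability space is complete. For $p,q\in\mathbf R^2$, we write $p\preceq q$ for the coordinatewise order, $p\wedge q$ for the coordinatewise minimum, and $|p|:=|p_1|+|p_2|$. The Euclidean norm is $\|\cdot\|$, and the norm of $L^2(\mathbf R^d)$ is $\|\cdot\|_2$. A *square of side* $r$ is a set $w+[0,r)^2$. Fourier transforms are normalized by $\hat\nu(\xi):=\int\mathrm e^{\mathrm i\xi\cdot y}\,\nu(\mathrm dy)$.

## 2. Light cones and occupation measures

### 2.1. Characteristic coordinates

We use the coordinates $p=(t-x,t+x)/\sqrt2$, and keep the names $\dot L$ and $Z$. This change of variables is an isometry, so it affects neither the law of the noise nor Hausdorff dimension. The region $t>0$ becomes $H:=\{p:p_1+p_2>0\}$, and $Z$ is the zero set of

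$$U(p):=2u(t,x)=\dot L(C_p),\qquad C_p:=\{q\in H:q\preceq p\}.$$

Right-continuity means that $U(q)\to U(p)$ as $q\to p$ with $q\succeq p$. Such a version exists. Indeed, on a quadrant $z+\mathbf R_+^2$ with $z\in H$, the field $U-U(z)$ is the sum of a Lévy sheet and of two Lévy processes run with continuous deterministic clocks, and all three have right-continuous versions [1, 6]. Right-continuity implies that $U$ is jointly measurable. We use no other property of the paths.

Let $\ell(p,q):=\lambda_2(C_p\triangle C_q)$. Since $U(p)-U(q)=\dot L(C_p\setminus C_q)-\dot L(C_q\setminus C_p)$ and $\Psi$ is even,

$$\mathrm E\,\mathrm e^{\mathrm i\xi\cdot(U(p)-U(q))}=\mathrm e^{-\ell(p,q)\Psi(\xi)}.\tag{2.1}$$

From now until the end of Section 4, we fix $z\in H$ and put

$$\tau:=z_1+z_2,\qquad S:=z+[0,1)^2,\qquad S^*:=z+[0,2)^2.$$

The letters $c,c_1,c_2,\dots$ denote positive finite constants that depend only on $z$, $d$ and $\Psi$.

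The triangle $C_p$ has area $\frac12(p_1+p_2)^2$. Hence, if $w\preceq p$ are in $S^*$, then

$$\lambda_2(C_p\setminus C_w)=\tfrac12(p_1+p_2+w_1+w_2)\,|p-w|.$$

For $w=p\wedge q$ we have $C_p\cap C_q=C_w$ and $|p-w|+|q-w|=|p-q|$. Therefore,

$$\tau|p-q|\le\ell(p,q)\le(\tau+4)|p-q|\qquad\text{for all }p,q\in S^*.\tag{2.2}$$

### 2.2. The integrated gauge function

For $\epsilon\ge0$, set

$$\Phi_\epsilon(\lambda):=\frac1{(2\pi)^d}\int_{\mathbf R^d}\mathrm e^{-\lambda\Psi(\xi)-\epsilon\|\xi\|^2}\,\mathrm d\xi,\qquad G_\epsilon(r):=\int_0^r\lambda\Phi_\epsilon(\lambda)\,\mathrm d\lambda,$$

and write $G:=G_0$. Condition (3) says that $G(1)<\infty$. If $\epsilon>0$, then $0<G_\epsilon(r)<\infty$, and $G_\epsilon(r)\uparrow G(r)$ as $\epsilon\downarrow0$.

Because $\Phi_\epsilon$ is non-increasing, so is $r^{-2}G_\epsilon(r)=\int_0^1s\,\Phi_\epsilon(rs)\,\mathrm ds$. Thus,

$$G_\epsilon(r)\le G_\epsilon(br)\le b^2G_\epsilon(r)\quad\text{for }b\ge1,\qquad\text{and}\qquad G(r)\ge\tfrac12r^2\Phi(r).\tag{2.3}$$

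We will also use the identity

$$\int_{\{h\succeq0:\,|h|<r\}}\Phi_\epsilon(b|h|)\,\mathrm dh=b^{-2}G_\epsilon(br)\qquad\text{for all }b,r>0.\tag{2.4}$$

### 2.3. Occupation measures

On $S^*$, write

$$U(p)=\zeta+V(p),\qquad\text{where }\zeta:=U(z).$$

Since $V(p)=\dot L(C_p\setminus C_z)$, the field $V$ is independent of $\zeta$. The characteristic function $\exp(-\tau^2\Psi/2)$ of $\zeta$ is positive and, by A2, integrable. So $\zeta$ has a continuous even density $g$, and

$$0\le g\le g(0)=\Phi(\tau^2/2)\in(0,\infty).\tag{2.5}$$

For a square $I\subset S^*$, the *occupation measure* of $V$ on $I$ is

$$\nu_I(B):=\lambda_2\{p\in I:V(p)\in B\}\qquad\text{for Borel }B\subset\mathbf R^d.$$

Both halves of Theorem 1.2 rest on the next estimate.

**Lemma 2.1.** *For every square $I\subset S^*$ of side $r$ and every $\epsilon\ge0$,*

$$\mathrm E\int_{\mathbf R^d}|\hat\nu_I(\xi)|^2\,\mathrm e^{-\epsilon\|\xi\|^2}\,\mathrm d\xi\le c_1r^2G_\epsilon(r).$$

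**Proof.** By (2.1), $\mathrm E|\hat\nu_I(\xi)|^2=\iint_{I\times I}\mathrm e^{-\ell(p,q)\Psi(\xi)}\,\mathrm dp\,\mathrm dq$. By Tonelli's theorem, the left-hand side in the lemma is therefore $(2\pi)^d\iint_{I\times I}\Phi_\epsilon(\ell(p,q))\,\mathrm dp\,\mathrm dq$. For each $p\in I$, (2.2) and (2.4) give

$$\int_I\Phi_\epsilon(\ell(p,q))\,\mathrm dq\le\int_{|h|<2r}\Phi_\epsilon(\tau|h|)\,\mathrm dh=4\tau^{-2}G_\epsilon(2\tau r).$$

Apply (2.3) and integrate over $p$. □

## 3. The probability of a zero in a square

For a square $I\subset S$, consider the event

$$E_I:=\Bigl\{\inf_{p\in I\cap\mathbf Q^2}\|U(p)\|=0\Bigr\}.$$

By right-continuity, $E_I$ occurs whenever $Z$ meets $I$. This section proves the following bound, in which $1/\infty:=0$.

**Theorem 3.1.** *If $I\subset S$ is a square of side $r$, then $\mathrm P(E_I)\le c\,r^2/G(r)$.*

We first recall Cairoli's inequality. Its proof, through the commutation property of [4], takes only a few lines. For $A\subset H$, let $\mathscr F(A)$ be the completed $\sigma$-algebra generated by the noise in $A$, and put $\mathscr F_p:=\mathscr F(C_p)$.

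**Lemma 3.2.** *For every non-negative $J\in L^2(\mathrm P)$,*

$$\mathrm E\Bigl[\sup_{p\in H\cap\mathbf Q^2}\mathrm E[J\mid\mathscr F_p]^2\Bigr]\le16\,\mathrm E[J^2].$$

**Proof.** Let $\mathscr F^i_a:=\mathscr F(\{q\in H:q_i\le a\})$ for $i=1,2$. Then $\mathscr F_p\subset\mathscr F^2_{p_2}$. Also, $\mathscr F^1_{p_1}$ is generated by $\mathscr F_p$ and by the noise in $\{q\in H:q_1\le p_1,\ q_2>p_2\}$, and the latter is independent of $\mathscr F^2_{p_2}$. Consequently, for rational $p$,

$$\mathrm E[J\mid\mathscr F_p]=\mathrm E\bigl[\mathrm E[J\mid\mathscr F^2_{p_2}]\bigm|\mathscr F^1_{p_1}\bigr]\le\mathrm E[J^*\mid\mathscr F^1_{p_1}],\qquad J^*:=\sup_{a\in\mathbf Q}\mathrm E[J\mid\mathscr F^2_a].$$

Apply Doob's $L^2$ inequality to $J^*$ along $\mathscr F^1$, and then to $J$ along $\mathscr F^2$. □

**Proof of Theorem 3.1.** Fix $\epsilon>0$. Let $f$ be the Gaussian density on $\mathbf R^d$ with $\hat f(\xi)=\mathrm e^{-\epsilon\|\xi\|^2}$, and let $K$ be its Lipschitz constant. Let $I'\subset S^*$ be the square of side $2r$ that has the same lower left corner as $I$. Define

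$$J:=\int_{I'}f(U(q))\,\mathrm dq=(f*\nu_{I'})(-\zeta).$$

Since $\zeta$ is independent of $V$, we may use (2.5), Plancherel's theorem, Lemma 2.1 and (2.3), in this order, to obtain

$$\mathrm E[J^2]\le g(0)\,\mathrm E\|f*\nu_{I'}\|_2^2\le c_2r^2G_\epsilon(r).\tag{3.1}$$

Now fix $p\in I$. The triangle $T:=\{q\succeq p:|q-p|<r\}$ lies in $I'$ and has area less than one. Hence,

$$J+K\|U(p)\|\ge\int_Tf(U(q)-U(p))\,\mathrm dq.$$

The right-hand side depends only on the noise outside $C_p$, so it is independent of $\mathscr F_p$. By Fourier inversion and (2.1), its expectation is $\int_T\Phi_\epsilon(\ell(p,q))\,\mathrm dq$. By (2.2)–(2.4), this is at least $c_3G_\epsilon(r)$, with $c_3:=(\tau+4)^{-2}$. Conditioning on $\mathscr F_p$ yields

$$\mathrm E[J\mid\mathscr F_p]+K\|U(p)\|\ge c_3G_\epsilon(r)\qquad\text{a.s.}$$

Almost surely, this holds for all $p\in I\cap\mathbf Q^2$ at once. It follows that

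$$\sup_{p\in I\cap\mathbf Q^2}\mathrm E[J\mid\mathscr F_p]\ge c_3G_\epsilon(r)\qquad\text{a.s. on }E_I.$$

Chebyshev's inequality, Lemma 3.2 and (3.1) now give

$$\mathrm P(E_I)\le\frac{16\,\mathrm E[J^2]}{c_3^2\,G_\epsilon(r)^2}\le\frac{c\,r^2}{G_\epsilon(r)}.$$

The constant $c$ does not depend on $\epsilon$, and we let $\epsilon\downarrow0$. □

## 4. Typical level sets

For $n\ge0$, let $\mathscr D_n$ be the partition of $S$ into $4^n$ squares of side $2^{-n}$. We call these squares *dyadic*. For $\gamma\in\mathbf R$ and a Borel probability measure $\mu$ on $S$, define

$$W_\gamma(\mu):=\sum_{n\ge0}2^{n\gamma}\sum_{I\in\mathscr D_n}\mu(I)^2.$$

Say that a Borel set $F\subset S$ is *$\gamma$-large* if $\mu(F)=1$ for some such $\mu$ with $W_\gamma(\mu)<\infty$. We allow $\gamma<0$ in order to cover the critical case $\beta=2$, where we only have to show that $Z$ is non-empty.

**Theorem 4.1.** *If $G(1)<\infty$ and $\gamma<2-\beta$, then $Z\cap S$ is $\gamma$-large with positive probability.*

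***Remark 4.2.*** The statement concerns a genuine event. Give the space of right-continuous functions $v:S\to\mathbf R^d$ the $\sigma$-algebra generated by evaluations. Then $(v,p)\mapsto v(p)$ is measurable, and hence so is the set of pairs $(v,\mu)$ with $\mu(v^{-1}\{0\})=1$ and $W_\gamma(\mu)<\infty$. The projection theorem [7, Chapter III] states that the projection onto $X$ of a measurable subset of $X\times Y$ is universally measurable when $Y$ is Polish. So the set of those $v$ for which $v^{-1}\{0\}$ is $\gamma$-large is universally measurable. This justifies the use of Fubini's theorem and of independence below.

We need two deterministic lemmas. The first is the usual energy principle.

**Lemma 4.3.** *A $\gamma$-large set $F$ is non-empty and satisfies $\dim_{\mathrm H}F\ge\gamma$.*

**Proof.** Only the case $\gamma>0$ needs an argument. Let $\mu$ be as in the definition, and cover $F$ by distinct dyadic squares $I_j$ of sides $r_j$. By the Cauchy–Schwarz inequality,

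$$1\le\Bigl(\sum_j\mu(I_j)\Bigr)^2\le\sum_jr_j^{-\gamma}\mu(I_j)^2\cdot\sum_jr_j^\gamma\le W_\gamma(\mu)\sum_jr_j^\gamma.$$

Hausdorff dimension can be computed from dyadic covers, so $\dim_{\mathrm H}F\ge\gamma$. □

**Lemma 4.4.** *Let $v:S\to\mathbf R^d$ be a Borel function whose occupation measures $\nu_I$ satisfy*

$$\sum_{n\ge0}2^{n\gamma}\sum_{I\in\mathscr D_n}\|\hat\nu_I\|_2^2<\infty.\tag{4.1}$$

*Then $\nu_S$ is absolutely continuous, and $v^{-1}\{a\}$ is $\gamma$-large for $\nu_S$-almost every $a$.*

**Proof.** By Plancherel's theorem, for each dyadic $I$ the measure $\nu_I$ has a density $h_I$, and $\|h_I\|_2^2=(2\pi)^{-d}\|\hat\nu_I\|_2^2$.

Let $\mu_a$ be a regular conditional distribution of a uniform point $p\in S$, given $v(p)=a$. Then $\mu_a(v^{-1}\{a\})=1$ for $\nu_S$-almost every $a$. Moreover, $\nu_I(\mathrm da)=\mu_a(I)\,\nu_S(\mathrm da)$, which means that $h_I(a)=\mu_a(I)h_S(a)$ almost everywhere. Therefore,

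$$\int_{\mathbf R^d}W_\gamma(\mu_a)\,h_S(a)^2\,\mathrm da=\sum_{n\ge0}2^{n\gamma}\sum_{I\in\mathscr D_n}\|h_I\|_2^2<\infty.$$

Since $h_S>0$ holds $\nu_S$-almost everywhere, so does $W_\gamma(\mu_a)<\infty$. □

**Proof of Theorem 4.1.** We first check that

$$\sum_{n\ge0}2^{n\gamma}G(2^{-n})<\infty.\tag{4.2}$$

If $\gamma<0$, this follows from $G(2^{-n})\le G(1)$. If $\gamma\ge0$, choose $b\in(\beta,2-\gamma)$. Then $\Phi(\lambda)\le\lambda^{-b}$ for all small $\lambda$, and $b<2$. So $G(r)=O(r^{2-b})$ as $r\downarrow0$, which gives (4.2).

By Lemma 2.1 with $\epsilon=0$, the expectation of the sum in (4.1), formed with $v=V$, is at most $c_1$ times the sum in (4.2). Hence Lemma 4.4 applies to almost every path $v$ of $V$.

Fix such a path. There is a Borel set $B$ with $\nu_S(B)=1$ such that $v^{-1}\{a\}$ is $\gamma$-large for every $a\in B$. By (2.5), the set $O:=\{g>0\}$ is an open neighborhood of $0=v(z)$. Since $v$ is right-continuous at $z$, we have $\nu_S(B\cap O)=\nu_S(O)>0$. Absolute continuity gives $\lambda_d(B\cap O)>0$, and therefore

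$$\int_Bg(a)\,\mathrm da>0.$$

Finally, $Z\cap S=\{p\in S:V(p)=-\zeta\}$, where $-\zeta$ has density $g$ and is independent of $V$. We have thus shown that, given $V$, the conditional probability that $Z\cap S$ is $\gamma$-large is almost surely positive. Fubini's theorem completes the proof. □

## 5. Proof of Theorem 1.2

Note that $H$ is a countable union of unit squares $S=z+[0,1)^2$ with $z\in H$. The implication (1) ⇒ (2) is trivial.

**(2) implies (3).** If $G(1)=\infty$, then Theorem 3.1 with $I=S$ shows that $Z$ almost surely misses each of these squares. So $Z=\varnothing$ a.s.

For the rest of the proof, assume (3). Then $\beta\ge0$ because $\Phi$ is positive and non-increasing, and $\beta\le2$ because $r^2\Phi(r)\le2G(1)$ for $r\le1$, by (2.3).

**(3) implies (1) and the lower bound in (1.3).** Fix $\gamma<2-\beta$, and let $S_k:=[1,2)^2+(4k,-4k)$ for $k\ge0$. The restriction of $U$ to $S_k$ depends only on the noise in the strip $\{4k-2<q_1\le4k+2\}$, and these strips are disjoint. Translation by $(4,-4)$ preserves both $H$ and the law of the noise. Hence the events

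$$\{Z\cap S_k\text{ is }\gamma\text{-large in }S_k\},\qquad k\ge0,$$

are independent and have the same probability, which is positive by Theorem 4.1. Almost surely, one of them occurs. Lemma 4.3 then shows that $Z\ne\varnothing$ and $\dim_{\mathrm H}Z\ge\gamma$ a.s. Let $\gamma\uparrow2-\beta$ along a sequence.

**The upper bound in (1.3).** Fix $S$ and $\gamma>2-\beta$, and choose $b\in(2-\gamma,\beta)$. Let $N_n$ be the number of $I\in\mathscr D_n$ for which $E_I$ occurs. These $N_n$ squares cover $Z\cap S$. By Theorem 3.1 and (2.3),

$$\mathrm E[N_n]\le\frac c{G(2^{-n})}\le\frac{2c\,4^n}{\Phi(2^{-n})}.$$

Since $\Phi$ is monotone, the upper limit that defines $\beta$ can be taken along $\lambda=2^{-n}$. So $\Phi(2^{-n})\ge2^{nb}$ for infinitely many $n$, and along those $n$,

$$2^{-n\gamma}\,\mathrm E[N_n]\le2c\,2^{n(2-\gamma-b)}\to0.$$

By Fatou's lemma, $\liminf_n2^{-n\gamma}N_n=0$ a.s. Thus $Z\cap S$ almost surely has zero $\gamma$-dimensional Hausdorff measure. Take the union over countably many squares $S$, and let $\gamma\downarrow2-\beta$ along a sequence. This gives $\dim_{\mathrm H}Z\le2-\beta$ a.s. □

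## References

[1] Adler, R.J., Monrad, D., Scissors, R.H. and Wilson, R. (1983). Representations, decompositions and sample function continuity of random fields with independent increments. *Stochastic Process. Appl.* **15** 3–30.

[2] Berman, S.M. (1969). Local times and sample function properties of stationary Gaussian processes. *Trans. Amer. Math. Soc.* **137** 277–299.

[3] Cairoli, R. (1970). Une inégalité pour martingales à indices multiples et ses applications. In *Séminaire de Probabilités IV*. *Lecture Notes in Math.* **124** 1–27. Berlin: Springer.

[4] Cairoli, R. and Walsh, J.B. (1975). Stochastic integrals in the plane. *Acta Math.* **134** 111–183.

[5] Dalang, R.C. and Nualart, E. (2004). Potential theory for hyperbolic SPDEs. *Ann. Probab.* **32** 2099–2148.

[6] Dalang, R.C. and Walsh, J.B. (1992). The sharp Markov property of Lévy sheets. *Ann. Probab.* **20** 591–626.

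[7] Dellacherie, C. and Meyer, P.-A. (1978). *Probabilities and Potential*. Amsterdam: North-Holland.

[8] Geman, D. and Horowitz, J. (1980). Occupation densities. *Ann. Probab.* **8** 1–67.

[9] Hakiki, Y., Lee, C.Y. and Xiao, Y. (2026). Polarity of points for Gaussian random fields in critical dimension. arXiv:2604.08129.

[10] Khoshnevisan, D. and Nualart, E. (2008). Level sets of the stochastic wave equation driven by a symmetric Lévy noise. *Bernoulli* **14** 899–925.

[11] Khoshnevisan, D. and Shi, Z. (1999). Brownian sheet and capacity. *Ann. Probab.* **27** 1135–1159.

[12] Khoshnevisan, D., Shieh, N.-R. and Xiao, Y. (2008). Hausdorff dimension of the contours of symmetric additive Lévy processes. *Probab. Theory Related Fields* **140** 129–167.

[13] Khoshnevisan, D. and Xiao, Y. (2002). Level sets of additive Lévy processes. *Ann. Probab.* **30** 62–100.

[14] Mattila, P. (1995). *Geometry of Sets and Measures in Euclidean Spaces*. Cambridge: Cambridge Univ. Press.

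[15] Walsh, J.B. (1986). An introduction to stochastic partial differential equations. In *École d'Été de Probabilités de Saint-Flour XIV*. *Lecture Notes in Math.* **1180** 265–439. Berlin: Springer.

[16] Yang, M. (2007). Hausdorff dimension for level sets and $k$-multiple times. arXiv:0707.1849.
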